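# A short proof that squares of sparse graphs are (Δ+1)-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston and Škrekovski proved that if a graph $G$ has maximum degree $\Delta\ge 6$ and maximum average degree less than $2+\frac{4\Delta-8}{5\Delta+2}$, then its square has list chromatic number $\Delta+1$. We give a short, self-contained proof that treats all $\Delta\ge6$ at once. We work with an arbitrary induced subgraph of the square, which lets a single counting inequality replace all the local reducible configurations.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. The *square* $G^2$ has vertex set $V(G)$, and two vertices are adjacent in it when their distance in $G$ is 1 or 2. We write $\operatorname{mad}(G)$ for the largest average degree of a nonempty subgraph of $G$, and $\chi_\ell$ for the list chromatic number. We give a new proof of the Main Theorem of [5].

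**Theorem 1 (Cranston and Škrekovski).** *Let $G$ have maximum degree $\Delta\ge 6$. If*
$$\operatorname{mad}(G)<2+\frac{4\Delta-8}{5\Delta+2},$$
*then $\chi_\ell(G^2)=\Delta+1$. In particular, $\chi_\ell(G^2)=\Delta+1$ if $G$ is planar with girth at least $7+\frac{12}{\Delta-2}$.*

### Previous results

The proof in [5] is the only proof of the full statement that we know of. It consists of three discharging arguments, for $\Delta=6$, $\Delta=7$ and $\Delta\ge8$, with thirteen rules in total. Each argument has its own reducible configurations, checked by deleting and recoloring vertices. The last has further subcases, which change at $\Delta=10,12,14,18$ and $22$.

Bonamy, Lévêque and Pinlou [1] independently proved the cases $\Delta=6$ and $\Delta=8$ by similar methods, together with a weaker general bound that also tends to $14/5$. In [2] they obtained the same conclusion when $\operatorname{mad}(G)<3-\varepsilon$ and $\Delta\ge 3/\varepsilon^2$, for $0<\varepsilon\le 1/20$. This is stronger than Theorem 1 for $\Delta\ge1200$, but does not cover smaller degrees. Its proof uses the Borodin–Kostochka–Woodall theorem on list edge-coloring.

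For ordinary coloring, La and Montassier [8] used the potential method to show that $\Delta\ge7$ and $\operatorname{mad}(G)<18/7$ suffice. For planar graphs, better degree bounds are known for some girths. For example, Ivanova [7] proved $\chi_\ell(G^2)=\Delta+1$ for girth at least 7 and $\Delta\ge16$. See [4] for a survey.

### What is new

We deduce Theorem 1 from the following structural statement.

**Theorem 2.** *Let $k\ge6$ be an integer, and let $G$ satisfy $\Delta(G)\le k$ and $\operatorname{mad}(G)<2+\frac{4k-8}{5k+2}$. Then every nonempty induced subgraph $Q$ of $G^2$ contains*

1. *a vertex of degree at most $k$ in $Q$, or*
2. *an induced even cycle whose vertices all have degree $k+1$ in $Q$.*

The proof has three discharging rules and no case distinction on $k$. It uses no recoloring and no outside results. The simplification comes from two ideas.

* We measure a vertex by its number of neighbors *other than the vertices of degree 2 lying outside $Q$*. The minimum degree of $Q$ then gives one inequality, (3) below, which contains all the local information needed.
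* The charge a vertex sends is a truncated *linear* function of this number. Inequality (3) therefore bounds the charge received directly, and we never have to enumerate possible neighborhoods.

Some ingredients come from earlier proofs. The forest in Step 2 corresponds to the acyclicity of 3-threads in [5], an argument in the tradition of Borodin's alternating cycles [3]. The amounts $1+5t$, $1+t$ and $1-t$ below are rescaled from [5]. A common pot of charge is used in [2], among other places. La and Montassier [8] also combine several local reductions into one counting lemma.

## 2. Theorem 2 implies Theorem 1

A vertex of maximum degree and its neighbors form a clique in $G^2$, so $\chi_\ell(G^2)\ge\Delta+1$.

Put $k=\Delta$ and give every vertex a list of $k+1$ colors. Suppose $G^2$ cannot be colored from these lists, and let $Q$ be a minimal induced subgraph that cannot be colored. Delete the vertex or cycle given by Theorem 2, and color the rest of $Q$.

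A deleted vertex of degree at most $k$ still has an available color. If a cycle was deleted, each of its vertices has $k-1$ colored neighbors, so we can give it a list of two available colors. If these lists are all equal, alternate the two colors. Otherwise, label the cycle $v_1\dots v_n$ so that $v_1$ has a color that is not in the list of $v_n$. Use that color on $v_1$, and color $v_2,\dots,v_n$ greedily. In every case $Q$ is colored, a contradiction.

Finally, if $G$ is planar with girth at least $g=7+\frac{12}{\Delta-2}$, then Euler's formula gives
$$\operatorname{mad}(G)<2+\frac4{g-2}=2+\frac{4\Delta-8}{5\Delta+2}.\qquad\square$$

## 3. Proof of Theorem 2

Set
$$t=\frac{k-6}{5k+2},\qquad c=\frac{1+5t}{k-3}.$$
Then $0\le t<1/5$, and the hypothesis on $G$ reads $2\operatorname{mad}(G)<5+3t$. The definition of $t$ can be rewritten as
$$k(1-5t)=6+2t. \tag{1}$$
It follows that $(k-3)(1-3t)-3(1+5t)=(2k-4)t\ge0$, that is,
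$$3c\le 1-3t. \tag{2}$$

Suppose that $Q=G^2[S]$ is a counterexample. In particular, $Q$ has minimum degree at least $k+1$.

### Step 1. The counting inequality

Delete from $G$ every edge with no end in $S$. Then delete every vertex outside $S$ whose remaining degree is at most 1. Call the resulting graph $H$. No path of length at most 2 between vertices of $S$ has been destroyed, so $Q=H^2[S]$. In $H$, every vertex outside $S$ has at least two neighbors, all of them in $S$. From now on, degrees and neighborhoods refer to $H$ unless $Q$ is specified.

Call a vertex a **link** if it lies outside $S$ and has degree 2. Call every other vertex a **node**. All vertices of $S$ are nodes, and so both neighbors of a link are nodes. For a node $v$, let $A(v)$ be the set of nodes adjacent to $v$, let $a(v)=|A(v)|$, and let $b(v)$ be the number of links adjacent to $v$.

Let $v$ be a node with $a(v)\le2$. Then $v\in S$, since a node $w\notin S$ has $a(w)=d(w)\ge3$. Every $Q$-neighbor of $v$ is a node lying in $N[u]\setminus\{v\}$ for some $u\in N(v)$. This set contains one node if $u$ is a link, and $a(u)$ nodes if $u$ is a node. Hence
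$$k+1\ \le\ d_Q(v)\ \le\ b(v)+\sum_{u\in A(v)}a(u). \tag{3}$$
Since $\Delta(H)\le k$, this shows that $a(v)\ge1$, and that $b(v)\ge1$ when $a(v)=1$.

Call a node $v$ a **tip** if $a(v)=b(v)=1$, and a **hub** if $a(v)=k$. By (3), the node adjacent to a tip is a hub, and every tip has degree exactly $k+1$ in $Q$. Call a link **bad** if both of its neighbors are tips.

### Step 2. There are at least as many hubs as bad links

Form a multigraph $M$ whose vertices are the hubs. For each bad link, add an edge joining the hubs adjacent to its two tips.

There is no loop in $M$. Indeed, if both tips of a bad link were adjacent to the same hub $u$, then either tip would have all its $Q$-neighbors among the other $k$ vertices of $N[u]$.

Suppose $M$ has a cycle of length $r\ge2$. Each tip is adjacent to only one link, so the edges of this cycle give $2r$ distinct tips. Two tips are adjacent in $Q$ exactly when they share their link or their hub. These $2r$ tips therefore induce an even cycle in $Q$, and each has degree $k+1$ in $Q$. This contradicts the choice of $Q$.

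So $M$ is a forest, and it has at least as many vertices as edges.

### Step 3. Discharging

Give each vertex $v$ of $H$ the charge $2d(v)-5-3t$. The total charge is negative, because $2\operatorname{mad}(G)<5+3t$. Redistribute it by the following rules.

* **(R1)** Each link takes $2t$ from each adjacent tip, and $1+t$ from each neighbor that is not a tip.
* **(R2)** Each hub puts $1-t$ into a common pot, and each bad link takes $1-t$ from the pot.
* **(R3)** Each node $u$ with $a(u)\ge3$ gives $\min\{c\,(a(u)-2),\ 1+5t\}$ to each adjacent node. In particular, a hub gives $1+5t$.

By Step 2, the pot ends with nonnegative charge. We show that every vertex does too, which is the desired contradiction.

**Links.** A link starts with $-1-3t$. If it is adjacent to zero, one or two tips, it receives $2+2t$, $1+3t$ or $4t+(1-t)$, respectively. Each of these is at least $1+3t$.

**Tips.** A tip starts with $-1-3t$, gives $2t$ to its link, and receives $1+5t$ from its hub. It ends with $0$.

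**Hubs.** By (1), a hub ends with at least
$$2k-5-3t-(1-t)-k(1+5t)=k(1-5t)-6-2t=0.$$

Now let $v$ be any other node, and write $a=a(v)$ and $b=b(v)$. After (R1), its charge is
$$2a+(1-t)b-5-3t. \tag{4}$$

**Nodes with $3\le a\le k-1$.** By (4), $v$ ends with at least
$$p(a)=2a-5-3t-c\,a(a-2).$$
The function $p$ is concave, so it suffices to check the ends of the range. We have $p(3)=1-3t-3c\ge0$ by (2). By (1),
$$p(k-1)=(k-1)(1-5t)-5-3t=4t\ge0.$$

**Nodes with $a\le2$ that are not tips.** By Step 1, either $a=2$, or $a=1$ and $b\ge2$. Thus $j=2a+b-4$ is nonnegative, and (4) equals
$$(1-t)j+2t(a-1)-(1+5t)\ \ge\ cj-(1+5t).$$
Here we used $c\le1-t$, which follows from (2). The node $v$ gives nothing more away, so it suffices to show that it receives at least $1+5t-cj$.

This is clear if some neighbor gives it $1+5t$. Otherwise, every $u\in A(v)$ gives it at least $c(a(u)-2)$; this also holds when $a(u)\le2$, since then $u$ gives $0$. By (3), $v$ receives at least
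$$c\sum_{u\in A(v)}\bigl(a(u)-2\bigr)\ \ge\ c(k+1-b-2a)\ =\ c(k-3-j)\ =\ 1+5t-cj.$$

This completes the proof of Theorem 2, and hence of Theorem 1. $\square$

## 4. Two further consequences

Neither of the following is needed for Theorem 1.

### Injective coloring

Let $G^{(2)}$ be the graph on $V(G)$ in which two vertices are adjacent when they have a common neighbor in $G$. It is noted in [5] that the hypotheses of Theorem 1 also give $\chi_\ell(G^{(2)})=\Delta$. Our proof gives this as well.

The lower bound holds because each neighborhood in $G$ is a clique in $G^{(2)}$. For the upper bound, by the argument of Section 2, it suffices to prove Theorem 2 for $G^{(2)}$ with the degrees in both conclusions lowered by one. So suppose that $Q=G^{(2)}[S]$ has minimum degree at least $k$, and has no induced even cycle whose vertices all have degree $k$.

With the definitions of Step 1, we have $Q=H^{(2)}[S]$, and (3) becomes
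$$k\le d_Q(v)\le b(v)+\sum_{u\in A(v)}\bigl(a(u)-1\bigr).$$
For $a(v)\in\{1,2\}$, this still gives $b(v)+\sum_{u\in A(v)}a(u)\ge k+1$. It also shows that each tip is adjacent to a hub and has degree $k$ in $Q$. A loop in $M$ would give a tip of degree at most $k-1$ in $Q$.

Steps 2 and 3 therefore apply as before, except that a node may now have $a=0$ and $b=k$. By (4) and (1), such a node ends with
$$k(1-t)-5-3t\ \ge\ k(1-5t)-5-3t\ =\ 1-t\ >\ 0.$$

### Orientations and online list coloring

Under the hypotheses of Theorem 1, use Theorem 2 repeatedly to remove a vertex or an even cycle from $G^2$ until nothing remains. Orient each removed cycle cyclically. Orient all edges between a removed piece and the remaining graph away from that piece.

Every outdegree is then at most $\Delta$, and the only directed cycles are the removed even cycles. Hence every Eulerian subdigraph has an even number of edges, and $G^2$ has Alon–Tarsi number at most $\Delta+1$. The online list chromatic number lies between the list chromatic number and the Alon–Tarsi number, the upper bound being a theorem of Schauz (see [4, §1]). So all three parameters of $G^2$ equal $\Delta+1$.
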